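\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}^n_+}
\newcommand{\ud}{\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title[The critical order for the fractional Sobolev inequality]{The critical order for the fractional Sobolev inequality on domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all dimensions $n$ and orders $\sigma$ for which the regional fractional Sobolev inequality on the half-space has a minimizer. In dimensions two and three this happens exactly when $\sigma$ is below a critical order $\sigma_n\in(n/4,1)$. For $\sigma>1/2$ we also show that every bounded open set with $C^1$ boundary has a minimizer if and only if $n\geq4$ or $\sigma\leq\sigma_n$.
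\end{abstract}

\maketitle

\section{Introduction}

Let $0<\sigma<1$, $n>2\sigma$ and $q=\frac{2n}{n-2\sigma}$. For an open set $\Omega\subset\R^n$, the best constant in the regional fractional Sobolev inequality is
$$
S(\Omega):=\inf_{0\not\equiv u\in C^1_c(\Omega)}\frac{I_\Omega[u]}{\|u\|_q^2}\,,
\qquad
I_\Omega[u]:=\iint_{\Omega\times\Omega}\frac{(u(x)-u(y))^2}{|x-y|^{n+2\sigma}}\,\ud x\,\ud y\,.
$$
Minimizers are sought in $\mathring H^\sigma(\Omega)$, the completion of $C^1_c(\Omega)$ with respect to $I_\Omega$. We write $S=S(\R^n)$ and $S_+=S(\Rp)$, where $\Rp=\{(x',x_n):x_n>0\}$. The constant $S$ and its minimizers were found by Lieb \cite{Lieb}, and $S(\Omega)\leq S$ for every $\Omega$ \cite[Lemma 6]{FJX}.

Frank, Jin and Xiong \cite[Theorems 1 and 2]{FJX} proved that
\begin{equation}\label{eq:strict}
S_+<S
\end{equation}
if $n\geq4\sigma$, and that for $\sigma\neq1/2$ this inequality implies that $S_+$ is attained; see also \cite{MN1}. The range $\sigma\leq1/2$ is settled by a theorem of Musina and Nazarov \cite[Theorem 1.1]{MN2}. They minimize the same quotient over all $u\in L^q(\Rp)$ with $I_{\Rp}[u]<\infty$ and show that the infimum is attained and smaller than $2^{-2\sigma/n}S$. For $\sigma\leq 1/2$ their space coincides with $\mathring H^\sigma(\Rp)$; see \cite[Section 2]{MN2}, and also \cite{CC} for $\sigma=1/2$. This leaves the cases
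\begin{equation}\label{eq:range}
n\in\{2,3\}\,,\qquad n/4<\sigma<1\,.
\end{equation}

We show that both existence and non-existence occur in this range. Let
$$
m(\tau):=\frac{|\Gamma(\sigma+\frac12+i\tau)|^2}{|\Gamma(\frac12+i\tau)|^2}\,,\qquad
\kappa:=\frac{\Gamma(2\sigma)\sin\pi\sigma}{\pi}\,,
$$
and let $p_2(\tau)=\tau\tanh\pi\tau$, $p_3(\tau)=4\tau^2/\pi$. Assuming \eqref{eq:range}, we put
\begin{equation}\label{eq:F}
F_n(\sigma,\lambda):=(n-2\sigma)\,\Gamma(\sigma)^2\int_0^\infty\frac{\lambda\,p_n(\tau)}{m(\tau)\,(m(\tau)-\lambda)}\,\ud\tau\,,\qquad 0<\lambda<m(0)\,.
\end{equation}
By Lemma \ref{Fn} in the appendix, $F_n(\sigma,\kappa)$ decreases strictly from $+\infty$ to $0$ as $\sigma$ runs through $(n/4,1)$. We define the \emph{critical order} $\sigma_n$ as the solution of $F_n(\sigma,\kappa)=1$. A rough numerical evaluation, on which nothing below depends, gives $\sigma_2\approx0.70$ and $\sigma_3\approx0.85$. We also set $\sigma_1=1/2$ and $\sigma_n=1$ for $n\geq4$.

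\begin{theorem}\label{mainhs}
Let $0<\sigma<1$ and $n>2\sigma$. If $\sigma<\sigma_n$, then $S_+<S$ and $S_+$ is attained. If $\sigma\geq\sigma_n$, then $S_+=S$ and $S_+$ is not attained.
\end{theorem}

We turn to bounded open sets with $C^1$ boundary. Here the relevant range is $\sigma>1/2$, since $S(\Omega)=0$ otherwise \cite{FJX,FT}. In this range $S(\Omega)>0$ by \cite{DF}, and \cite[Theorem 4]{FJX} says that
\begin{equation}\label{eq:strictbdd}
S(\Omega)<S_+
\end{equation}
implies the relative compactness of normalized minimizing sequences. Inequality \eqref{eq:strictbdd} was known for $n\geq4\sigma$ if $\Omega$ lies in a half-space and shares a flat piece of boundary with it \cite{FJX}, for $n\geq4$ and small perturbations of this situation \cite{FJW}, and for $\sigma$ sufficiently close to $1/2$ \cite{FT}. Our second theorem removes these assumptions and gives the exact range in which this is possible.

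\begin{theorem}\label{mainbdd}
Let $n\geq2$ and $1/2<\sigma<1$.
\begin{enumerate}
\item If $\sigma\leq\sigma_n$, in particular if $n\geq4$, then every bounded open set $\Omega$ with $C^1$ boundary satisfies \eqref{eq:strictbdd}. All normalized minimizing sequences are relatively compact in $\mathring H^\sigma(\Omega)$, and $S(\Omega)$ is attained.
\item If $\sigma>\sigma_n$, then there is a bounded open set $\Omega$ with smooth boundary for which $S(\Omega)=S_+=S$ and $S(\Omega)$ is not attained.
\end{enumerate}
\end{theorem}

Thus, for $n=2,3$ and $\sigma=\sigma_n$, every bounded $C^1$ set has a minimizer although the half-space has none. The set in part (2) is a finite union of concentric shells. For $\sigma$ close to $1$ one can take a ball instead (Proposition \ref{ball}). We do not know whether there is a connected example for every $\sigma>\sigma_n$, and we do not characterize the sets that have a minimizer in that range.

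Part (1) follows from a local statement. It applies, in particular, to any open set with a $C^2$ boundary point of positive mean curvature.

\begin{theorem}\label{mainloc}
Let $n\geq2$, $1/2<\sigma<1$ and $\sigma\leq\sigma_n$. Let $\Omega$ be an open set which coincides near the origin with $\{x_n>h(x')\}$, where $h\in C^1$ and $h(0)=0$. Assume that $h\geq P$ near the origin for some quadratic form $P$ with $\Delta P>0$. Then \eqref{eq:strictbdd} holds.
\end{theorem}

For $n\geq4$ and a $C^3$ boundary point, Frank, Jin and Wang \cite{FJW} obtained an upper bound on $S(\Omega)$ whose first correction is a negative multiple of the mean curvature times
$$
\Gamma_0:=\iint_{\Rp\times\Rp}\frac{(x_n-y_n)(|x'|^2-|y'|^2)(\Theta(x)-\Theta(y))^2}{|x-y|^{n+2\sigma+2}}\,\ud x\,\ud y\,.
$$
Here $\Theta$ is a half-space minimizer which is radial in $x'$. They left the sign of $\Gamma_0$ as an open question. We shall see that
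\begin{equation}\label{eq:Gamma0}
\Gamma_0=\frac{2(n-2\sigma)}{n+2\sigma}\,c_0\int_{\Rp}\frac{\Theta^2}{x_n^{2\sigma-1}}\,\ud x>0\,,
\qquad c_0:=\int_{z_n>1}\frac{z_n\,\ud z}{|z|^{n+2\sigma}}\,.
\end{equation}

\medskip

A few words about the proofs are in order. The condition $F_n>1$ says that the regular part of a Green's function is positive on the diagonal. Criteria of this type go back to Schoen \cite{Sch} and Druet \cite{Dr}; for a fractional version see \cite{DK}. To prove non-existence we bound the Green's function by the Riesz kernel. This idea is due to Benguria, Frank and Loss \cite{BFL}, and Lu and Yang \cite{LY} used it for $n\geq3$ and orders $\sigma\geq\frac{n-1}2$. Our Green's function is not known in closed form, and the main point is that the bound on the diagonal implies the bound everywhere.

That positive mean curvature favors existence is familiar from the local Neumann problem \cite{AM}. We find the sign of the curvature term by deforming the half-space along a conformal vector field. Since a $C^1$ boundary need not have a curvature anywhere, we then argue by contradiction. If \eqref{eq:strictbdd} fails, trial functions at all points and scales show that $h$ is approximately superharmonic, and this is incompatible with $h\geq P$.

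Throughout, $c$ and $C$ denote positive constants. We use the localization formula from the proof of \cite[Proposition 13]{FJX}: if the $\chi_j$ are Lipschitz and $\sum_j\chi_j^2=1$, then
\begin{equation}\label{eq:ims}
I_\Omega[u]\geq\sum_jI_\Omega[\chi_ju]-\int_\Omega\mathcal G\,u^2\,\ud x\,,\qquad
\mathcal G(x):=\sum_j\int_{\R^n}\frac{(\chi_j(x)-\chi_j(y))^2}{|x-y|^{n+2\sigma}}\,\ud y\,.
\end{equation}
Moreover, $\|u\|_q^2\leq\sum_j\|\chi_ju\|_q^2$ by the triangle inequality in $L^{q/2}$.


\section{Deciding the strict inequality \eqref{eq:strict}}

This section contains the proof of Theorem \ref{mainhs}. Let $a_{n,\sigma}$ be the constant for which $a_{n,\sigma}I_{\R^n}[u]=\|(-\Delta)^{\sigma/2}u\|_2^2$, let $\mathcal S=a_{n,\sigma}S$ and let
$$
Q_\lambda[u]:=a_{n,\sigma}I_{\R^n}[u]-\lambda\int_{\Rp}\frac{u^2}{x_n^{2\sigma}}\,\ud x\,.
$$
Then $a_{n,\sigma}I_{\Rp}=Q_\kappa$ on $C_c^1(\Rp)$. It will be useful to treat general $\lambda$. The next result also identifies, in its range of parameters, the threshold asked for by Chen and Chen \cite[Problem (iv)]{CC}.

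\begin{proposition}\label{criterion}
Assume \eqref{eq:range} and let $0<\lambda<m(0)$.
\begin{enumerate}
\item If $F_n(\sigma,\lambda)>1$, then $Q_\lambda[u]<\mathcal S\|u\|_q^2$ for some $u\in\mathring H^\sigma(\Rp)$.
\item If $F_n(\sigma,\lambda)\leq1$ and $\sigma\geq2/3$, then $Q_\lambda[u]>\mathcal S\|u\|_q^2$ for all $0\not\equiv u\in\mathring H^\sigma(\Rp)$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{mainhs}]
By the results recalled in the introduction we may assume \eqref{eq:range}. If $\sigma<\sigma_n$, part (1) with $\lambda=\kappa$ gives \eqref{eq:strict}, and a minimizer exists by \cite[Theorem 2]{FJX}. If $\sigma\geq\sigma_n$, then $\sigma>2/3$ by Lemma \ref{Fn}, and the assertion follows from part (2) and $S_+\leq S$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{criterion}]
\emph{Step 1. The Green's function.}
Let $b=\frac n2-\sigma$. We regard $\Rp$ as the hyperbolic space $\mathbb H^n$. The distance $r$ between $x$ and $y$ is given by
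$$
w:=\sinh^2\frac r2=\frac{|x-y|^2}{4x_ny_n}\,.
$$
Let $G_\lambda$ be the Green's function of $Q_\lambda$, so that $Q_\lambda[G_\lambda f,v]=\int fv\,\ud x$. Riesz's formula (see \cite{BGR}) reads
$$
G_0(x,y)=\frac{\Gamma(n/2)}{4^\sigma\pi^{n/2}\Gamma(\sigma)^2}\,|x-y|^{2\sigma-n}\int_0^{1/w}\frac{s^{\sigma-1}}{(1+s)^{n/2}}\,\ud s\,.
$$
Extending the integral to infinity gives the kernel $\mathcal R$ of $(-\Delta)^{-\sigma}$ on $\R^n$. With $c_n=2\Gamma(n/2)(4\pi)^{-n/2}$, the substitution $s=1/(tw)$ therefore yields
$$
(x_ny_n)^b(\mathcal R-G_0)=\frac{c_n\,H(w)}{2b\,\Gamma(\sigma)^2}\,,\qquad
H(w):=b\int_0^1\frac{t^{b-1}\,\ud t}{(1+tw)^{n/2}}\,.
$$

The map $u\mapsto x_n^bu$ is unitary from $L^2(x_n^{-2\sigma}\ud x)$ to $L^2(\mathbb H^n)$. It transforms $Q_0$ into the form of $m(A)$, where $A=(-\Delta_{\mathbb H}-(n-1)^2/4)^{1/2}$ \cite[Theorem 1.6]{LY}. (This can also be read off from Riesz's formula. Integrating $G_0$ in $y'$ gives the Green's function of the half-line, a product of two Riemann--Liouville integrals, which maps $t^{-\sigma-1/2+i\tau}$ to $m(\tau)^{-1}t^{\sigma-1/2+i\tau}$.) Since $m\geq m(0)>\kappa$, the forms $Q_\lambda$ define equivalent norms on $\mathring H^\sigma(\Rp)$, and the Neumann series shows that $G_\lambda\geq0$.

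Let $\varphi_\tau(r)$ be the spherical function, that is, the mean of $x_n^{(n-1)/2+i\tau}$ over the hyperbolic sphere of radius $r$ about $e_n$. Then $|\varphi_\tau(r)|<\varphi_0(r)\leq1$ for $\tau,r>0$. The Plancherel density of $\mathbb H^n$ is $c_np_n$, so the inversion formula for the spherical transform \cite[Chapter IV]{He}, applied to $(m(A)-\lambda)^{-1}-m(A)^{-1}$, gives
$$
(x_ny_n)^b(G_\lambda-G_0)=c_n\int_0^\infty\frac{\lambda\,\varphi_\tau(r)\,p_n(\tau)}{m(\tau)(m(\tau)-\lambda)}\,\ud\tau\,.
$$
The integral converges absolutely because $m(\tau)\sim\tau^{2\sigma}$ and $n<4\sigma$. Hence $K_\lambda:=G_\lambda-\mathcal R$ is continuous on $\Rp\times\Rp$ and
\begin{equation}\label{eq:K}
(x_ny_n)^bK_\lambda(x,y)\leq\frac{c_n}{2b\,\Gamma(\sigma)^2}\big(F_n(\sigma,\lambda)\,\varphi_0(r)-H(w)\big)\,,
\end{equation}
with equality if and only if $x=y$. In particular, $K_\lambda(e_n,e_n)$ has the sign of $F_n(\sigma,\lambda)-1$.

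\emph{Step 2. Proof of (1).}
Let $\bar f_\epsilon$ be the multiple of $(\epsilon^2+|x-e_n|^2)^{-(n+2\sigma)/2}$ whose integral over $B_{1/8}(e_n)$ is one, and let $f_\epsilon$ be its restriction to this ball. By \cite{Lieb},
\begin{equation}\label{eq:hls}
\langle f,\mathcal Rf\rangle\leq\mathcal S^{-1}\|f\|_{q'}^2\,,
\end{equation}
with equality for $\bar f_\epsilon$, and $\mathcal R\bar f_\epsilon\leq C|x-e_n|^{2\sigma-n}$. Thus $\langle\bar f_\epsilon-f_\epsilon,\mathcal R\bar f_\epsilon\rangle=O(\epsilon^{2\sigma})$, and $f_\epsilon$ gives equality in \eqref{eq:hls} up to $O(\epsilon^{2\sigma})$. For $\alpha=\langle f_\epsilon,G_\lambda f_\epsilon\rangle$ and $\alpha'=\mathcal S^{-1}\|f_\epsilon\|_{q'}^2$ we obtain $\alpha-\alpha'\to K_\lambda(e_n,e_n)$ as $\epsilon\to0$. The function $u=G_\lambda f_\epsilon$ satisfies $Q_\lambda[u]=\alpha$ and, by H\"older's inequality, $\mathcal S\|u\|_q^2\geq\alpha^2/\alpha'\geq2\alpha-\alpha'$. Therefore
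\begin{equation}\label{eq:deficit}
Q_\lambda[G_\lambda f_\epsilon]-\mathcal S\|G_\lambda f_\epsilon\|_q^2\leq-K_\lambda(e_n,e_n)+o(1)\,,
\end{equation}
which proves (1).

\emph{Step 3. If $\sigma\geq2/3$, then $H(w)\geq\varphi_0(r)$.}
On radial functions we have $\Delta_{\mathbb H}=w(1+w)\partial_w^2+\frac n2(1+2w)\partial_w$. The differential equation of $H={}_2F_1(b,\frac n2;b+1;-w)$ gives
$$
\Delta_{\mathbb H}H=-(1-\sigma)(1+w)H'-\tfrac{nb}2H\,.
$$
Substituting $y=t(1+w)/(1+tw)$ in the integrals for $H$ and $H'$ we find, with $s=w/(1+w)$,
$$
-\frac{(1+w)H'}{H}=\frac n2\,\frac{\int_0^1y^b(1-sy)^{\sigma-1}\,\ud y}{\int_0^1y^{b-1}(1-sy)^{\sigma-1}\,\ud y}\geq\frac n2\,\frac b{b+1}\,.
$$
The inequality holds because $(1-sy)^{\sigma-1}$ is non-decreasing in $y$. Consequently,
$$
\Delta_{\mathbb H}H+\frac{(n-1)^2}4H\geq\frac14\Big((n-1)^2-\frac{n^2b}{b+1}\Big)H\geq0\,,
$$
since $b\leq1/3$ if $n=2$ and $b<3/4$ if $n=3$. The left side vanishes when $H$ is replaced by $\varphi_0$. Hence $(\sinh r)^{n-1}(\varphi_0\partial_rH-H\partial_r\varphi_0)$ is non-decreasing, and so non-negative. Thus $H/\varphi_0$ is non-decreasing, and it equals one at $r=0$.

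\emph{Step 4. Proof of (2).}
By \eqref{eq:K} and Step 3, $0\leq G_\lambda<\mathcal R$ off the diagonal. Given $u\not\equiv0$, let $f=|u|^{q-2}u$. The Schwarz inequality for $Q_\lambda$, applied first with bounded, compactly supported truncations of $f$, and \eqref{eq:hls} give
$$
\|u\|_q^{2q}=\langle f,u\rangle^2\leq Q_\lambda[u]\,\langle|f|,G_\lambda|f|\rangle<Q_\lambda[u]\,\mathcal S^{-1}\|u\|_q^{2q-2}\,.\qedhere
$$
\end{proof}


\section{First variation of the half-space problem}\label{sec:var}

In this section and the next we assume that $n\geq2$, $1/2<\sigma<1$ and $\sigma\leq\sigma_n$. We fix $0<\delta<2\sigma-1$ and use the weight
$$
w_\delta(z):=z_n^{\delta-1}(1+|z|^2)^{-\frac{n+2\delta}2}\,,\qquad z\in\Rp\,.
$$
Note that $\int_{|z|>R}w_\delta\leq CR^{-1-\delta}$ and $\int(1+|z|)w_\delta<\infty$. Everything we need about the variational problem is contained in the following statement.

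\begin{proposition}\label{variation}
There are $c_*,\epsilon_0>0$ and a vector field $T$ with $|T|\leq Cw_\delta$ such that $\mathcal L\phi:=\int_{\Rp}T\cdot\nabla\phi\,\ud z$ has the following properties.
\begin{enumerate}
\item If $p$ is a polynomial of degree at most two and $s\in\R$, then $\mathcal L(p(x')+sx_n^2)=-c_*\Delta p$.
\item Let $\phi\in C^1(\overline{\Rp})$ with $\phi(0)=0$ and $\|\nabla\phi\|_\infty\leq\epsilon_0$, and let $R\geq10$. If an open set $\Omega$ with $S(\Omega)\geq S_+$ coincides in $B_R$ with $\Omega_\phi:=\{x_n>\phi(x',0)\}$, then
$$
\mathcal L\phi\geq-C\int_{\Rp}|\nabla\phi|^2w_\delta\,\ud z-CR^{-1-\delta}\,.
$$
\end{enumerate}
\end{proposition}

\subsection{Almost minimizers}

In order to include the case $\sigma=\sigma_n$, where no minimizer exists, we work with a sequence. Let $D_\Omega[u]:=I_\Omega[u]-S_+\|u\|_q^2$, $B:=B_{1/4}(e_n)$ and $B':=B_{1/2}(e_n)$.

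\begin{lemma}\label{almost}
There are functions $0\leq\Theta_k\in C^1_c(\Rp)$, radial in $x'$, such that $D_{\Rp}[\Theta_k]\to0$, $c\leq\int_B\Theta_k^2\leq C$ and
\begin{equation}\label{eq:bound}
\Theta_k+x_n|\nabla\Theta_k|\leq Cx_n^{2\sigma-1}(1+|x|)^{2-n-2\sigma}\qquad\text{in }\Rp\setminus B\,.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\sigma<\sigma_n$. By Theorem \ref{mainhs} there is a minimizer $\Theta\geq0$. After a translation it is radial in $x'$, it is smooth and positive, and it satisfies \eqref{eq:bound} in all of $\Rp$; see \cite[Proposition 5]{FJX} and \cite[Theorem 1.3 and Proposition 2.2]{FJW}. We take $\Theta_k=\eta_k(\Theta)$, where $\eta_k\in C^1$ vanishes near zero, $0\leq\eta_k'\leq1$ and $\eta_k(t)\to t$. This truncation does not increase $I_{\Rp}$.

If $\sigma=\sigma_n$, then $S_+=S$ and $K_\kappa(e_n,e_n)=0$. By \eqref{eq:deficit}, $\Theta:=G_\kappa f_\epsilon$ satisfies $D_{\Rp}[\Theta]\to0$ as $\epsilon\to0$. According to \cite{CKS} (see \cite[Proposition 11]{FJX}), $G_\kappa(x,y)$ is bounded above and below by multiples of
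$$
|x-y|^{2\sigma-n}\min\big\{1,(x_ny_n|x-y|^{-2})^{2\sigma-1}\big\}\,.
$$
Since $n<4\sigma$, this gives $c\leq\int_B\Theta^2\leq C$, as well as the bound on $\Theta$ in \eqref{eq:bound} outside $B_{3/16}(e_n)$, uniformly in $\epsilon$. Moreover, $(-\Delta)^\sigma\Theta=\kappa x_n^{-2\sigma}\Theta+f_\epsilon$ and $2\sigma>1$. By interior regularity \cite[Section 2]{RS}, $\Theta\in C^1(\Rp)$ and, with $\rho=x_n/20$,
$$
\rho|\nabla\Theta(x)|\leq C\sup_{B_\rho(x)}\big(\Theta+\rho^{2\sigma}|(-\Delta)^\sigma\Theta|\big)+C\rho^{2\sigma}\int_{\Rp}\frac{\Theta(y)\,\ud y}{(\rho+|x-y|)^{n+2\sigma}}\,.
$$
Splitting the integral at $|y|=|x|/2$ we obtain the gradient bound in \eqref{eq:bound}. It remains to take $\epsilon=1/k$ and to truncate as before.
\end{proof}

On $\Rp\times\Rp$ we introduce the measures
$$
\ud\nu_k:=\frac{(\Theta_k(x)-\Theta_k(y))^2}{|x-y|^{n+2\sigma}}\,\ud x\,\ud y\,.
$$

\begin{lemma}\label{density}
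If $F\geq0$ vanishes on $B'$, then, uniformly in $k$,
$$
\iint\Big(F(x)+\int_0^1F(y+s(x-y))\,\ud s\Big)\ud\nu_k+\int F\,\Theta_k^q\,\ud z\leq C\int F\,w_\delta\,\ud z\,.
$$
\end{lemma}

\begin{proof}
We drop the index $k$. The left side equals $\int F(e_1+e_2+\Theta^q)\,\ud z$, where
\begin{align*}
e_1(z)&=\int_{\Rp}\frac{(\Theta(z)-\Theta(y))^2}{|z-y|^{n+2\sigma}}\,\ud y\,,\\
e_2(z)&=\int_{\mathbb S^{n-1}}\iint\frac{(\Theta(z+r\omega)-\Theta(z-r'\omega))^2}{(r+r')^{2+2\sigma}}\,\ud r\,\ud r'\,\ud\omega\,,
\end{align*}
and $r,r'>0$ are such that both points lie in $\Rp$. Let $z\notin B'$ and $\varrho=1+|z|$. A segment $[x,y]\subset\Rp$ through $z$ of length $\ell<\varrho/10$ avoids $B$, and \eqref{eq:bound} gives
$$
|\Theta(x)-\Theta(y)|\leq C\varrho^{2-n-2\sigma}\min\{\ell z_n^{2\sigma-2},\ell^{2\sigma-1}\}\,.
$$
We square this and integrate against $\ell^{-1-2\sigma}\ud\ell$. It follows that such segments contribute at most $C\varrho^{4-2n-4\sigma}z_n^{2\sigma-2}\leq Cw_\delta(z)$ to $e_1+e_2$. The longer segments contribute at most
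$$
C\varrho^{-2\sigma}\Theta(z)^2+C\varrho^{-1-2\sigma}\int\frac{\Theta(y)^2}{|y-z|^{n-1}}\,\ud y\leq C\varrho^{-n-2\sigma}\log(1+\varrho)\leq Cw_\delta(z)\,,
$$
because $\Theta^2\leq C(1+|y|)^{-n}$ outside $B$. Finally, $\Theta(z)^q\leq C\varrho^{-2n}\leq Cw_\delta(z)$.
\end{proof}

\subsection{Proof of Proposition \ref{variation}}

\emph{Step 1. Expansion.}
Let $\mathcal X$ be the space of $C^1$ vector fields $X$ on $\overline{\Rp}$ which are constant on $B'$ and satisfy $\int|\nabla X|w_\delta<\infty$. We set
\begin{align}
a_X(x,y)&:=\dive X(x)+\dive X(y)-(n+2\sigma)\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}\,,\notag\\
L_k(X)&:=\iint a_X\,\ud\nu_k-\frac2q\,S_+\|\Theta_k\|_q^{2-q}\int\Theta_k^q\dive X\,\ud x\,.\label{eq:Lk}
\end{align}
Since $\|\Theta_k\|_q\geq c$, Lemma \ref{density} gives $|L_k(X)|\leq C\int|\nabla X|w_\delta$. Passing to a subsequence, we may assume that $L_k\to L$ pointwise on $\mathcal X$.

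If $X\in\mathcal X$ and $\|\nabla X\|_\infty$ is small, then $\Phi=\mathrm{id}+X$ is a bi-Lipschitz diffeomorphism onto its image. With $J=\det\nabla\Phi$ we have
$$
\frac{J(x)J(y)|x-y|^{n+2\sigma}}{|\Phi(x)-\Phi(y)|^{n+2\sigma}}=1+a_X(x,y)+O\Big(|\nabla X(x)|^2+|\nabla X(y)|^2+\int_0^1|\nabla X(y+s(x-y))|^2\ud s\Big).
$$
Expanding the $L^q$ norm as well and using Lemma \ref{density}, we obtain, uniformly in $k$,
\begin{equation}\label{eq:expansion}
D_{\Phi(\Rp)}[\Theta_k\circ\Phi^{-1}]=D_{\Rp}[\Theta_k]+L_k(X)+O\Big(\int|\nabla X|^2w_\delta\Big)\,.
\end{equation}

Fix $\chi\in C_c^\infty(B_{3/4}(e_n))$, radial about $e_n$ and equal to one on $B_{5/8}(e_n)$. Let $\bar\phi$ be the mean of $\phi$ over $B_{3/4}(e_n)$ and define
$$
X_\phi:=\big((1-\chi)\phi+\chi\bar\phi\big)e_n\,,\qquad\mathcal L\phi:=L(X_\phi)\,.
$$
By Poincar\'e's inequality, $\nabla X_\phi$ is bounded by $\nabla\phi$ in $L^p(w_\delta\,\ud z)$ for $p=1,2,\infty$. The case $p=1$ and the Hahn--Banach theorem provide the vector field $T$.

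\emph{Step 2. Proof of (2).}
The map $\Phi=\mathrm{id}+X_\phi$ sends $\Rp$ onto $\Omega_\phi$ and fixes the origin. Let $u=\Theta_k\circ\Phi^{-1}$, so that $u\leq C(1+|x|)^{1-n}$ outside $\Phi(B)$. We apply \eqref{eq:ims} on $\Omega_\phi$ with two functions $\chi_1,\chi_2$, where $\chi_1=1$ on $B_{R/4}$ and $\chi_1=0$ outside $B_{R/2}$. We can arrange that $\mathcal G\leq CR^n(R+|x|)^{-n-2\sigma}$, and then
$$
I_\Omega[\chi_1u]\leq I_{\Omega_\phi}[\chi_1u]+CR^{-2\sigma}\int_{B_R}u^2\,\ud x\leq I_{\Omega_\phi}[u]+CR^{-2\sigma}\log R\,.
$$
Also, $\|\chi_2u\|_q^2\leq CR^{2-n-2\sigma}$. Since $S(\Omega)\geq S_+$, we get $0\leq D_\Omega[\chi_1u]\leq D_{\Omega_\phi}[u]+CR^{-1-\delta}$. Now (2) follows from \eqref{eq:expansion} as $k\to\infty$.

\emph{Step 3. Three variations that vanish.}
We use the following observation. If $E_k\geq0$, $E_k(0)\to0$ and $E_k(s)=E_k(0)+sE_k'(0)+O(s^2)$ uniformly in $k$ on a fixed interval around zero, then $E_k'(0)\to0$. We also introduce
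$$
\mathcal A\psi(x):=2\,\mathrm{p.v.}\!\int_{\Rp}\frac{\psi(x)-\psi(y)}{|x-y|^{n+2\sigma}}\,\ud y\,,\qquad Z(x):=\tfrac12|x|^2e_n-x_nx\,.
$$
The flow of $Z$ consists of M\"obius transformations, and $\dive Z=-nx_n$.

(i) \emph{If $X\in\mathcal X$ is tangent to $\partial\Rp$ and $|\nabla X|\leq C(1+|x|)$, then $L(X)=0$.} If $X$ has compact support, then $\mathrm{id}+sX$ preserves $\Rp$ for small $|s|$, and we apply the observation to \eqref{eq:expansion}. The general case follows by cutting off, since $\int|z|w_\delta<\infty$.

(ii) \emph{For $\psi=\dive((1-\chi)Z)$ we have $\ell_k(\psi)\to0$, where}
$$
\ell_k(\psi):=\iint(\psi(x)+\psi(y))\,\ud\nu_k+\int\Theta_k^2\,\mathcal A\psi\,\ud x-2S_+\|\Theta_k\|_q^{2-q}\int\Theta_k^q\,\psi\,\ud x\,.
$$
Indeed, $\ell_k(\psi)$ is the derivative of $D_{\Rp}[(1+s\psi)\Theta_k]$ at $s=0$. If $\psi\in C_c^\infty(\R^n)$ vanishes on $B'$, then Lemmas \ref{almost} and \ref{density} bound $I_{\Rp}[\psi\Theta_k]$ and $\|\psi\Theta_k\|_q$ uniformly, so the observation applies. It remains to show that $\sup_k|\ell_k(\psi_R)|\to0$ as $R\to\infty$ for $\psi_R=x_n(1-\zeta(x/R))$, where $\zeta\in C_c^\infty(B_2)$ equals one on $B_1$. For the first and third terms this follows from Lemma \ref{density}. For the second one, note that $|\nabla\psi_R|+x_n|\nabla^2\psi_R|\leq C$. Hence $|\mathcal A\psi_R|\leq Cx_n^{1-2\sigma}$, while $|\mathcal A\psi_R|\leq CR^{1-2\sigma}$ in $B_{R/2}$. Outside $B$ we have $\Theta_k^2x_n^{1-2\sigma}\leq C(1+|x|)^{3-2n-2\sigma}$, which is integrable because $n+2\sigma>3$. So dominated convergence applies.

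(iii) \emph{We have $M_k(\chi Z)\to0$, where}
$$
M_k(Y):=\iint\Big(a_Y(x,y)-\frac{\dive Y(x)+\dive Y(y)}q\Big)\ud\nu_k-\frac1q\int\Theta_k^2\,\mathcal A(\dive Y)\,\ud x\,.
$$
Let $\Phi_s$ be the flow of $\chi Z$, let $J_s$ be its Jacobian and let $\mu_s=J_s^{-1/q}\circ\Phi_s^{-1}$. The function $u_s=\mu_s\,(\Theta_k\circ\Phi_s^{-1})$ belongs to $C^1_c(\Rp)$, and $\|u_s\|_q$ does not depend on $s$. The identity
$$
(\mu v-\mu'v')^2=\mu\mu'(v-v')^2+(\mu-\mu')(\mu v^2-\mu'v'^2)
$$
and a change of variables give
$$
I_{\Rp}[u_s]=\iint\bigg(\frac{(J_s(x)J_s(y))^{1/n}|x-y|^2}{|\Phi_s(x)-\Phi_s(y)|^2}\bigg)^{\frac{n+2\sigma}2}\ud\nu_k+\int\Theta_k^2\,J_s\,(\mu_s\mathcal A\mu_s)\circ\Phi_s\,\ud x\,.
$$
The derivative at $s=0$ is $M_k(\chi Z)$. For small $|s|$ the first integrand equals one on $B'\times B'$, since $\Phi_s$ is a M\"obius map on $B'$. Elsewhere its second $s$-derivative is bounded, and $\nu_k((B'\times B')^c)\leq C$ by Lemma \ref{density}. The second $s$-derivative of the factor multiplying $\Theta_k^2$ is $O((1+|x|)^{-n-2\sigma})$. Thus the observation applies to $D_{\Rp}[u_s]$.

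\emph{Step 4. Proof of (1).}
By (i), $\mathcal L(x_n^2)=0$. Since $\mathcal L$ is invariant under orthogonal maps in $x'$, we have $\mathcal Lp=-c_*\Delta p$ for some $c_*\in\R$, and we must show that $c_*>0$. On the boundary, $Z_n=\frac12|x'|^2$. Hence (i) gives $\mathcal L(\frac12|x'|^2)=L((1-\chi)Z)$, and the definitions show that
$$
L_k((1-\chi)Z)=M_k(Z)-M_k(\chi Z)+\tfrac1q\,\ell_k\big(\dive((1-\chi)Z)\big)\,.
$$
The last two terms tend to zero by (ii) and (iii). The first integrand in $M_k(Z)$ vanishes identically, because $(Z(x)-Z(y))\cdot(x-y)=-\frac12(x_n+y_n)|x-y|^2$. Moreover, $\mathcal Ax_n=-2c_0x_n^{1-2\sigma}$ with $c_0$ from \eqref{eq:Gamma0}. We conclude that
\begin{equation}\label{eq:sign}
\mathcal L\big(\tfrac12|x'|^2\big)=-(n-2\sigma)\,c_0\lim_{k\to\infty}\int_{\Rp}\Theta_k^2\,x_n^{1-2\sigma}\,\ud x<0\,.
\end{equation}
This finishes the proof of the proposition. \qed

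\medskip

We can now justify \eqref{eq:Gamma0}. If $\sigma<\sigma_n$, then by dominated convergence $L$ is given by \eqref{eq:Lk} with the minimizer $\Theta$ in place of $\Theta_k$. By minimality this expression vanishes for all $X\in C_c^\infty(\Rp;\R^n)$, so we may replace $X_\phi$ by $\phi e_n$. This gives $\mathcal L(\frac12|x'|^2)=-\frac{n+2\sigma}2\Gamma_0$, and \eqref{eq:Gamma0} follows from \eqref{eq:sign}.


\section{Establishing the strict inequality \eqref{eq:strictbdd}}

Here we prove Theorem \ref{mainloc}. It implies part (1) of Theorem \ref{mainbdd}: at a point of $\partial\Omega$ farthest from a given point, $\Omega$ is enclosed by a tangent sphere, so $h\geq c|x'|^2$ in suitable coordinates. The compactness statement then follows from \cite[Theorem 4]{FJX}.

\subsection{Reduction to a minimum principle}

Let $\gamma$ be the standard Gaussian density on $\R^{n-1}$. For $f\in C^1_c(\R^{n-1})$ and $x,z\in\Rp$ we write $x\circ z:=(x'+x_nz',x_nz_n)$ and
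$$
\tilde f(x):=\int_{\R^{n-1}}f(x'+x_ny)\gamma(y)\,\ud y\,,\qquad
\beta_f(x):=\int_{\Rp}|\nabla\tilde f(x\circ z)|\,w_\delta(z)\,\ud z\,.
$$
Then $\tilde f\in C^1(\overline{\Rp})$, $\|\nabla\tilde f\|_\infty\leq C\|\nabla f\|_\infty$ and $\partial_n\tilde f=x_n\Delta'\tilde f$, where primes indicate derivatives in $x'$. The next lemma is a perturbed form of the minimum principle for superharmonic functions.

\begin{lemma}\label{minprinciple}
Let $0\leq f\in C^1_c(\R^{n-1})$ with $f(0)=0$ and assume that
\begin{equation}\label{eq:super}
\partial_n\tilde f(x)\leq o(1)\,(\beta_f(x)+|x|)\qquad\text{as }x\to0\,.
\end{equation}
Then $\tilde f(0,t)=o(t^2)$ as $t\to0$.
\end{lemma}

Postponing the proof of the lemma, we deduce the theorem.

\begin{proof}[Proof of Theorem \ref{mainloc}]
Suppose that $S(\Omega)\geq S_+$. Since $h-P$ has a local minimum at the origin, $\nabla h(0)=0$. We replace $h$ by $\zeta h$, where $0\leq\zeta\leq1$ is a smooth cut-off function at a small scale. We may then assume that $h\in C^1_c(\R^{n-1})$, $h\geq\zeta P$ and $\|\nabla\tilde h\|_\infty\leq\epsilon_0$. Let
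$$
\Lambda(x):=\int_{\Rp}T(z)\cdot\nabla\tilde h(x\circ z)\,\ud z\,.
$$

\emph{Step 1.}
For $x$ near the origin we apply part (2) of Proposition \ref{variation} to $\phi(z)=x_n^{-1}(\tilde h(x\circ z)-h(x'))$ and the set $x_n^{-1}(\Omega-(x',h(x')))$, with $R=c/x_n$. Given $\epsilon>0$, we have $|\nabla\tilde h|\leq\epsilon$ near the origin. So $\int|\nabla\phi|^2w_\delta\leq\epsilon\beta_h(x)+C_\epsilon x_n^{1+\delta}$ for small $|x|$. Hence
\begin{equation}\label{eq:Lambda}
\Lambda(x)\geq-o(1)\,(\beta_h(x)+x_n)\qquad\text{as }x\to0\,.
\end{equation}

\emph{Step 2.}
We claim that for $x\in\Rp$ and $0<\eta<1$,
\begin{equation}\label{eq:average}
\Big|\int_{\R^{n-1}}\Lambda(x\circ(y,\eta))\,\gamma(y)\,\ud y+c_*\eta\,\partial_n\tilde h(x)\Big|\leq C\eta^{1+\delta}\beta_h(x)\,.
\end{equation}
By translating and scaling we may take $x=e_n$, and we write $\beta=\beta_h(e_n)$. The integral equals $\int T(z)\cdot\nabla F(\eta z)\,\ud z$, where
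$$
F(z):=\int\tilde h(z'+y,z_n)\gamma(y)\,\ud y=\tilde h\big(z',\sqrt{1+z_n^2}\big)\,.
$$
The first expression shows that $\int|\nabla F|w_\delta\leq C\beta$. The second one shows that the derivatives of $F$ of orders one to three are bounded by $C\beta$ on $\{|z|\leq1\}$. Indeed, for $t\geq1$, $\nabla'\tilde h(\cdot,t)$ is a Gaussian convolution of $\nabla'\tilde h(\cdot,t')$ for every $t'\in[\frac14,\frac12]$, and $\partial_n\tilde h=x_n\Delta'\tilde h$.

Since $F$ is even in $z_n$, its Taylor polynomial of degree two is $F_2=p(z')+sz_n^2$, with $\Delta p=\Delta'\tilde h(e_n)=\partial_n\tilde h(e_n)$. By part (1) of Proposition \ref{variation}, $F_2$ contributes $-c_*\eta\,\partial_n\tilde h(e_n)$ to the integral. The remainder is at most
$$
C\int|\nabla(F-F_2)(\eta z)|\,w_\delta(z)\,\ud z\leq C\eta^{1+\delta}\int|\nabla(F-F_2)(z)|\,\frac{z_n^{\delta-1}}{|z|^{n+2\delta}}\,\ud z\leq C\eta^{1+\delta}\beta\,.
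$$
Here we used $|\nabla(F-F_2)|\leq C\beta|z|^2$ for $|z|\leq1$ and $|\nabla F_2|\leq C\beta|z|$ for $|z|\geq1$. This proves \eqref{eq:average}.

\emph{Step 3.}
Fix $\eta$. A change of variables gives $\beta_h(x\circ(y,\eta))\leq C_\eta(1+|y|)^{n+2\delta}\beta_h(x)$. In \eqref{eq:average} we use \eqref{eq:Lambda} for $|y|\leq x_n^{-1/2}$ and the boundedness of $\Lambda$ for larger $|y|$. We obtain
$$
c_*\,\partial_n\tilde h(x)\leq(C\eta^\delta+o(1))(\beta_h(x)+x_n)\qquad\text{as }x\to0\,.
$$
Since $\eta$ is arbitrary, $h$ satisfies \eqref{eq:super}.

Now write $P=P_0+c|x'|^2$ with $P_0$ harmonic and $c>0$. The function $f_0=\zeta P_0$ satisfies $\beta_{f_0}(x)\leq C|x|$ and $\partial_n\tilde f_0=x_n\widetilde{\Delta f_0}=o(x_n)$. Therefore $f=h-f_0$ also satisfies \eqref{eq:super}. But $f\geq c\,\zeta|x'|^2$, so $\tilde f(0,t)\geq c't^2$ for small $t$. This contradicts Lemma \ref{minprinciple}.
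\end{proof}

\subsection{Proof of Lemma \ref{minprinciple}}

Let $\theta=\delta/2$ and define $w_\theta$ in the same way as $w_\delta$; note that $w_\delta\leq w_\theta$. We put $g=\partial_n\tilde f$, $\mu(t)=\tilde f(0,t)$ and
$$
N:=\int_{\Rp}|\nabla\tilde f|\,w_\theta\,\ud x\,,\qquad E:=\int_1^\infty\mu(t)\,t^{-3-\theta}\,\ud t\,.
$$
The first three steps hold for every $0\leq f\in C^1_c$, with constants independent of $f$.

\emph{Step 1. We have $\int\beta_f\,w_\theta\leq CN$.}
Substituting $\xi=x\circ z$, we see that it suffices to prove
$$
\int_{\Rp}\frac{x_n^{\theta+\delta}\,\ud x}{(1+|x|)^{n+2\theta}\,(x_n^2+\xi_n^2+|x'-\xi'|^2)^{\frac{n+2\delta}2}}\leq C\xi_n^{\theta-\delta}\varrho^{-n-2\theta}\,,\qquad\varrho=1+|\xi|\,.
$$
Where $1+|x|\geq\varrho/4$, we take out the factor $\varrho^{-n-2\theta}$ and use scaling; the remaining integral converges since $\theta<\delta$. Where $1+|x|<\varrho/4$, we have $|\xi-(x',0)|\geq3\varrho/4$. This part is at most $C\varrho^{-n-\delta-\theta}$, which suffices because $\xi_n\leq\varrho$.

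\emph{Step 2. We have $N\leq C\int|g|\,w_\theta+CE$.}
Since $g(\cdot,t)=2e^{3t^2\Delta'/8}g(\cdot,t/2)$,
$$
t|\nabla'g(x',t)|\leq C\int|g(x'+ty,t/2)|\,\gamma(y)\,\ud y\,.
$$
Together with $w_\theta(x'-ty,t)\leq C(1+|y|)^{n+2\theta}w_\theta(x',t/2)$ this gives $\int x_n|\nabla'g|w_\theta\leq C\int|g|w_\theta$. Next, $\partial_n\nabla'\tilde f=\nabla'g$. So for fixed $x'$ and $R=1+|x'|$,
$$
\int_0^R|\nabla'\tilde f|\,t^{\theta-1}\ud t\leq C\int_0^{2R}|\nabla'g|\,t^\theta\,\ud t+C\int_R^{2R}|\nabla'\tilde f|\,t^{\theta-1}\ud t\,,
$$
and on this range $w_\theta$ is comparable to $t^{\theta-1}R^{-n-2\theta}$. It remains to estimate the integral of $|\nabla'\tilde f|w_\theta$ over the cone $\{x_n\geq1+|x'|\}$. There $f\geq0$ implies $|\nabla'\tilde f(x)|\leq C\mu(2x_n)/x_n$, so this integral is at most $CE$.

\emph{Step 3. We have $\int g\,w_\theta\geq-CE$.}
Integration by parts in $x'$ gives
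$$
\int g\,w_\theta\,\ud x=\int\tilde f\,x_n\Delta'w_\theta\,\ud x\geq-C\int\tilde f\,(1+|x|)^{-n-2-\theta}\,\ud x\,.
$$
For $x_n<R$, the number $\mu(2R)$ is the mean of $\tilde f(\cdot,x_n)$ with respect to a Gaussian of variance $4R^2-x_n^2$. Hence $\int_{|x|<R}\tilde f\leq CR^n\mu(2R)$, and the claim follows.

\emph{Step 4.}
Since $|g|=2g_+-g$, Steps 2 and 3 give $N\leq C\int g_+w_\theta+CE$. We apply this to $f(r\,\cdot)/r$ and denote the corresponding quantities by $N(r)$ and $E(r)$. Thus
$$
E(r)=r^{-1}\int_1^\infty\mu(rt)\,t^{-3-\theta}\,\ud t\,.
$$
By \eqref{eq:super}, Step 1 and the boundedness of $g$, for every $\epsilon>0$ we have
$$
\int g_+(rz)\,w_\theta(z)\,\ud z\leq\epsilon(N(r)+r)+C_\epsilon r^{1+\theta}\,.
$$
As $N(r)$ is finite, $N(r)\leq C(E(r)+r)$ for small $r$. Using \eqref{eq:super} at $x=re_n$, together with $\beta_f(re_n)\leq N(r)$, we arrive at
\begin{equation}\label{eq:ode}
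\mu'(r)\leq o(1)\,(E(r)+r)\qquad\text{as }r\to0\,.
\end{equation}

Since $0\leq\mu(r)\leq Cr$, the number $A_\tau:=\sup_{r>0}\mu(r)/(r^2+\tau r)$ is finite for $\tau>0$, and $E(r)\leq CA_\tau(r+\tau)$. By \eqref{eq:ode} there is an $r_1>0$, independent of $\tau$, such that $\mu(r)\leq\frac12(A_\tau+1)(r^2+\tau r)$ for $r\leq r_1$. For $r\geq r_1$ we have $\mu(r)\leq Cr^2/r_1$. Hence $A_\tau\leq\max\{1,C/r_1\}$. Letting $\tau\to0$ gives $E(r)\leq Cr$, and then \eqref{eq:ode} yields $\mu(r)=o(r^2)$. \qed


\section{Non-existence of a minimizer}

In this last section we prove part (2) of Theorem \ref{mainbdd}, so $n\in\{2,3\}$ and $\sigma>\sigma_n$. Let $D[u]:=I_{\R^n}[u]-S\|u\|_q^2\geq0$. For a closed set $K$ let
$$
d_K(x):=\dist(x,K)\,,\qquad V_K(x):=2\int_K\frac{\ud y}{|x-y|^{n+2\sigma}}\leq\frac{|\mathbb S^{n-1}|}{\sigma}\,d_K(x)^{-2\sigma}\,.
$$
Then $I_{K^c}[u]=I_{\R^n}[u]-\int V_Ku^2$ for $u\in C_c^1(K^c)$. To show that $S(K^c)=S$ and that there is no minimizer, it therefore suffices to prove
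\begin{equation}\label{eq:goal}
D[u]\geq\int(V_K+c)\,u^2\,\ud x\qquad\text{for all }u\in C^1_c(K^c)\,.
\end{equation}

Inversion in a sphere, with the Kelvin weight, preserves $I_{\R^n}$ and the $L^q$ norm. Thus, if $F_n(\sigma,\lambda)\leq1$, part (2) of Proposition \ref{criterion} gives
\begin{equation}\label{eq:kelvin}
a_{n,\sigma}D[u]\geq\lambda\int\Big(\frac{2s}{\big||x|^2-s^2\big|}\Big)^{2\sigma}u^2\,\ud x
\end{equation}
for $u\in C^1_c$ supported on either side of the sphere $\{|x|=s\}$. A first consequence is the following.

\begin{proposition}\label{ball}
Let $n\in\{2,3\}$ and let $\sigma$ be sufficiently close to $1$. Then $S(B_1)=S$ and $S(B_1)$ is not attained.
\end{proposition}

\begin{proof}
Let $\lambda=2a_{n,\sigma}|\mathbb S^{n-1}|/\sigma$. As $\sigma\to1$ we have $\lambda\to0$, and hence $F_n(\sigma,\lambda)\to0$. Since $(1-|x|)^{-1}\leq2/(1-|x|^2)$, inequality \eqref{eq:kelvin} gives $D[u]\geq2\int V_Ku^2$ for $K=B_1^c$. This implies \eqref{eq:goal}.
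\end{proof}

\begin{proof}[Proof of part (2) of Theorem \ref{mainbdd}]
For a large integer $N$ and a small $r>0$, let
$$
K_N=\{|x|\leq N\}\,,\qquad K_{2N}=\{|x|\geq2N\}\,,\qquad K_j=\{\big||x|-j\big|\leq r\}\quad(N<j<2N)\,.
$$
We put $K=\bigcup_jK_j$ and $\Omega=K^c$, and abbreviate $V_j=V_{K_j}$, $d_j=d_{K_j}$ and $d=d_K\leq1$. Constants will not depend on $N$ and $r$.

\emph{Step 1. A single obstacle.}
Since $\sigma>\sigma_n$, inequality \eqref{eq:kelvin} holds with some $\lambda>\kappa$. Let $\omega$ be either side of the sphere $\{|x|=s\}$. At this sphere, $a_{n,\sigma}V_{\omega^c}\,d_{\omega^c}^{2\sigma}$ tends to $\kappa$, and the weight in \eqref{eq:kelvin} is asymptotic to $d_{\omega^c}^{-2\sigma}$. By scaling it follows that
$$
I_\omega[u]\geq S\|u\|_q^2+\int_\omega\big(c\,d_{\omega^c}^{-2\sigma}-Cs^{-2\sigma}\big)u^2\,\ud x\qquad\text{for }u\in C^1_c(\omega)\,.
$$
The complement of $K_j$ consists of one or two such sets. We drop the non-negative interaction between them and use $q>2$. This gives, for Lipschitz $u$ with compact support in $K_j^c$,
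\begin{equation}\label{eq:single}
D[u]\geq\int\big(V_j+c\,d_j^{-2\sigma}-CN^{-2\sigma}\big)u^2\,\ud x\,.
\end{equation}

\emph{Step 2. A Hardy remainder.}
Choose $\psi\in C_c^\infty(-1,1)$ with $\psi=1$ on $[-\frac14,\frac14]$ and $\sum_{j\in\mathbb Z}\psi(t-j)^2=1$. For an integer $L\geq4$, the functions $\chi_j=L^{-1/2}\psi((|x|-j)/L)$, $j\in\mathbb Z$, satisfy $\sum_j\chi_j^2=1$ and $\mathcal G\leq CL^{-2\sigma}$. Given $u\in C^1_c(\Omega)$, we apply \eqref{eq:single} to $\chi_ju$ if $N\leq j\leq2N$, and $D\geq0$ otherwise. If $K_j$ is nearest to $x\in\Omega$, then $\chi_j(x)^2=1/L$. Thus \eqref{eq:ims} yields
$$
D[u]\geq\big(cL^{-1}-CL^{-2\sigma}-CN^{-2\sigma}\big)\int d^{-2\sigma}u^2\,\ud x\,.
$$
Since $2\sigma>1$, we can fix $L$ so that, for some $c_1>0$ and all large $N$,
\begin{equation}\label{eq:hardy}
D[u]\geq c_1\int d^{-2\sigma}u^2\,\ud x\,.
\end{equation}

\emph{Step 3. All obstacles together.}
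We claim that there is a fixed $\eta>0$ such that
\begin{equation}\label{eq:all}
D[u]\geq\int\big((1+\eta)V_K-\epsilon\,d^{-2\sigma}\big)u^2\,\ud x\qquad\text{for }u\in C^1_c(\Omega)\,,
\end{equation}
where $\epsilon\to0$ as $N\to\infty$ and $r\to0$. Adding $\eta$ times \eqref{eq:hardy} then gives \eqref{eq:goal} and completes the proof.

Since $V_j\leq Cd_j^{-2\sigma}$, we may replace $V_j+cd_j^{-2\sigma}$ by $(1+\eta)V_j$ in \eqref{eq:single}. Let $\rho(x)=\dist(|x|,\mathbb Z)$, so that $\rho\geq d$ in $\Omega$. Let $\vartheta=\pi/2$ where $\rho\leq r^{1/2}$, let $\vartheta=0$ where $\rho\geq r^{1/4}$, and let $\vartheta$ be affine in $\log\rho$ in between. Let $\alpha=0$ for $|x|\leq4N/3$, let $\alpha=\pi/2$ for $|x|\geq5N/3$, and let $\alpha$ be affine in $|x|$ in between. We use \eqref{eq:ims} three times.

First we split $u$ into $u\sin\vartheta$ and $u\cos\vartheta$. Here
$$
\mathcal G(x)\leq\frac C{|\log r|^2}\int_{\R^n}\frac{\log^2(\rho(y)/\rho(x))}{|x-y|^{n+2\sigma}}\,\ud y\leq\frac{C}{|\log r|^2}\,\rho(x)^{-2\sigma}\,.
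$$
To see the last bound, use that $\rho$ is Lipschitz, and that $\{\rho<t\rho(x)\}$ occupies a proportion at most $Ct$ of any ball $B_s(x)$ with $s\geq\rho(x)/2$. Next we split $u\sin\vartheta$ by means of the functions $\psi(|x|-j)$. The error potential is at most $C\sin^2\vartheta\leq Cr^{\sigma/2}d^{-2\sigma}$, and to the $j$-th piece we apply the inequality for $K_j$. Finally we split $u\cos\vartheta$ by means of $\cos\alpha$ and $\sin\alpha$. The error potential is at most $CN^{-2\sigma}$, and to the two pieces we apply the inequalities for $K_N$ and $K_{2N}$, respectively.

This proves \eqref{eq:all} with $V_K$ replaced by $\sum_j\pi_jV_j$, where $\pi_j$ is the sum of the squares of the cut-offs assigned to $K_j$. We have $\pi_j=1$ where $||x|-j|\leq r^{1/2}$. For $N<j<2N$ we also have $V_j\leq Cr\,d_j^{-1-2\sigma}$, and so
$$
\sum_{N<j<2N}(1-\pi_j)V_j\leq Cr^{1/2}\sum_jd_j^{-2\sigma}\leq Cr^{1/2}d^{-2\sigma}\,.
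$$
If $\pi_N(x)<1$, then either $|x|>4N/3$, or $x$ is within $r^{1/4}$ of a sphere $\{|x|=j\}$ with $j>N$. Hence $(1-\pi_N)V_N\leq C(N^{-2\sigma}+r^{\sigma/2})d^{-2\sigma}$, and the same bound holds for $K_{2N}$. This proves \eqref{eq:all}.
\end{proof}


\appendix

\section{Some properties of the function $F_n$}

The product formula for the Gamma function gives
\begin{equation}\label{eq:product}
\log\frac{m(\tau)}{m(0)}=\sum_{k=0}^\infty\Big(\phi\big(k+\tfrac12\big)-\phi\big(k+\tfrac12+\sigma\big)\Big)\,,\qquad\phi(x)=\log\Big(1+\frac{\tau^2}{x^2}\Big)\,.
\end{equation}
In particular, $m(\tau)\geq m(0)$. By Stirling's formula, $m(\tau)\sim\tau^{2\sigma}$ as $\tau\to\infty$.

\begin{lemma}\label{Fn}
For $1/2<\sigma<1$ we have $\kappa<m(0)$. For $n\in\{2,3\}$, the function $\sigma\mapsto F_n(\sigma,\kappa)$ is continuous and decreases strictly on $(n/4,1)$ from $+\infty$ to $0$. Moreover, $\sigma_2>2/3$.
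\end{lemma}

\begin{proof}
Let $\Psi=\Gamma'/\Gamma$. Then $\partial_\sigma\log m=2\operatorname{Re}\Psi(\sigma+\frac12+i\tau)\geq2\Psi(\sigma+\frac12)$, so $\Gamma(\sigma)^2/m$ is decreasing in $\sigma$. Since $\Psi'\leq\pi^2/6$ on $[1,\infty)$,
$$
\partial_\sigma\log\frac\kappa m\leq2\Psi(2\sigma)-2\Psi(\sigma+\tfrac12)+\pi\cot\pi\sigma\leq\Big(\frac{\pi^2}3-\pi^2\Big)\Big(\sigma-\frac12\Big)<0\,.
$$
As $\kappa=m(0)$ for $\sigma=1/2$, the first assertion follows. The integrand of $F_n(\sigma,\kappa)$ is
$$
(n-2\sigma)\cdot\frac{\Gamma(\sigma)^2}m\cdot\frac{\kappa/m}{1-\kappa/m}\cdot p_n\,,
$$
which is strictly decreasing in $\sigma$. It behaves like a multiple of $1/\tau$ at infinity for $\sigma=n/4$, and it vanishes for $\sigma=1$. Monotone and dominated convergence give the second assertion.

It remains to show that $F_2(\sigma,\kappa)>1$ for $\sigma=2/3$. The function $-\phi'$ is convex, so its mean over $[k+\frac12,k+\frac76]$ is at most its mean over the concentric interval $[k+\frac13,k+\frac43]$. We use this for $k\geq1$ in \eqref{eq:product} and obtain, with $t=\tau^2$,
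$$
\frac{m(\tau)}{m(0)}\leq\frac{1+4t}{1+\frac{36}{49}t}\Big(1+\frac9{16}t\Big)^{2/3}\leq(1+7.2\,t)^{2/3}\,.
$$
The last inequality says that $(1+4t)^3(1+\frac9{16}t)^2\leq(1+\frac{36}{49}t)^3(1+7.2\,t)^2$. It holds coefficientwise: rounded to one decimal, the coefficients of $t,\dots,t^5$ are $13.1$, $61.8$, $121.8$, $87.2$, $20.3$ on the left and $16.6$, $85.2$, $138.0$, $89.7$, $20.6$ on the right.

We have $m(0)=\Gamma(7/6)^2/\pi<m_1:=0.274$ and $\kappa>0.246>\theta^2m_1$ with $\theta:=0.947$. Substituting $y=(1+7.2\,s^2)^{1/3}$ we find
$$
\int_\tau^\infty\frac{\kappa\,s\,\ud s}{m(s)(m(s)-\kappa)}\geq\frac{3\theta}{14.4\,m_1}\,Y(\tau)\geq0.72\,Y(\tau)\,,\qquad Y(\tau):=\artanh\frac{\theta}{(1+7.2\,\tau^2)^{1/3}}\,.
$$
The following table lists lower bounds.
$$
\begin{array}{c|ccccc}
\tau&0.1&0.2&0.3&0.5&1\\ \hline
\tanh\pi\tau&0.30&0.55&0.73&0.91&0.99\\
Y(\tau)&1.62&1.33&1.10&0.81&0.50
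\end{array}
$$
We bound $\tanh\pi s$ from below by the corresponding step function and note that
$$
0.3\cdot1.62+0.25\cdot1.33+0.18\cdot1.10+0.18\cdot0.81+0.08\cdot0.5>1.2\,.
$$
Since $\frac23\Gamma(\frac23)^2>1.22$, we conclude that $F_2(\frac23,\kappa)>1.22\cdot0.72\cdot1.2>1$.
\end{proof}


\end{document}
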